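\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\C{\mathcal{C}_{\Sigma}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Rellich inequalities on cones via dilations and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Caldiroli and Musina on weighted Rellich inequalities in cones. The theorem expresses the best Navier constant as a squared distance to the spectrum of the cross section, and states that on a proper cone the Dirichlet constant is strictly larger. The Navier inequality comes from one integration by parts in the radial variable. For the strict comparison we differentiate an angular minimizer along rotations. This argument needs no case distinction, and it includes the case of two nearest eigenvalues, which the original argument does not cover.
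\\
\\
\textit{Keywords:} Rellich inequality, best constant, cone, rotation fields\\
\textit{2020 Mathematics Subject Classification:} 26D10, 35P15
\end{abstract}

\section*{Introduction}

Fix $n\ge2$, $\alpha\in\R$ and a domain $\Sigma\subseteq\S^{n-1}$. On the cone $\C=\{r\sigma~|~r>0,~\sigma\in\Sigma\}$ we consider the quotient
$$
Q(u)=\frac{\displaystyle\int_{\C}|x|^{\alpha}|\Delta u|^{2}dx}{\displaystyle\int_{\C}|x|^{\alpha-4}|u|^{2}dx}
$$
on two classes of nonzero real functions.
\begin{itemize}
\item[(i)] \emph{Navier case:} $u\in C^2(\overline{\C})$ is zero on $\partial\C$, near the origin and near infinity. The infimum of $Q$ is called $\mu_N(\C;\alpha)$.
\item[(ii)] \emph{Dirichlet case:} $u\in C^2_c(\C)$. The infimum of $Q$ is called $\mu_D(\C;\alpha)$.
\end{itemize}
Write $\Lambda(\Sigma)$ for the Dirichlet spectrum of $-\Delta_\sigma$ on $\Sigma$, and put
$$
\gamma=\left(\frac{n-2}{2}\right)^{2}-\left(\frac{\alpha-2}{2}\right)^{2},\qquad d=\mathrm{dist}(-\gamma,\Lambda(\Sigma)).
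$$
The main theorem of Caldiroli and Musina \cite[Theorem 2.1]{CM} says that, for $\Sigma$ of class $C^2$,
$$
\mu_N(\C;\alpha)=d^2,\qquad\text{and}\qquad \mu_D(\C;\alpha)>d^2\quad\text{if }\Sigma\ne\S^{n-1}.
$$
The choice $\Sigma=\S^{n-1}$, $\alpha=0$ gives Rellich's inequality \cite{Rel}. Our purpose is to prove both statements in a simpler way (Theorem \ref{T:main}).

The formula for $\mu_N$ has several proofs. In \cite{CM} one passes to a cylinder by the Emden--Fowler transform and expands $|\Delta u|^2$. On the whole space, Metafune, Sobajima and Spina \cite{MSS} expand in spherical harmonics, while Gesztesy, Pang, Parmentier and Stanfill \cite{GPPS} factorize a fourth order expression. Dao, Do and Duy \cite{DDD} combine the Emden--Fowler transform with an eigenfunction expansion when $\Sigma$ is of class $C^{2,\theta}$. We also expand in eigenfunctions, but we have no square to expand and no cross terms to control. On each mode, $|x|^2\Delta$ is a polynomial with real roots in the generator of dilations, so Hardy's inequality applies to each linear factor, for every $\alpha$. Iterating Hardy's inequality is a classical device; see \cite{BMO}, and \cite{H} for a related use of radial dissipativity. This half of our proof is thus a streamlining of known ideas.

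The new idea concerns the strict inequality. The argument in \cite[Proposition 1.2]{CM} has two branches. If $d=0$, it passes to a larger domain, which has to be chosen nonresonant. If $d>0$, it uses that an angular minimizer for the Navier problem is an eigenfunction, and so cannot have zero Cauchy data. A third case remains. If $-\gamma$ is the midpoint of two consecutive eigenvalues, sums of eigenfunctions for these two eigenvalues are minimizers as well, and unique continuation does not prevent their normal derivatives from cancelling (see Remark \ref{R:tie}). This case occurs for infinitely many $\alpha$ on every cone. It also occurs for the sector used in \cite{CM} to obtain $\mu_D(\R^2_+;0)>9/25$. For half-spaces, $\mu_D$ has recently been computed by Yessirkegenov \cite{Y}, but we know of no treatment of the midpoint case for general $\Sigma$.

We handle all three cases at once. If an angular Navier minimizer has zero Cauchy data, then its derivatives along rotations are again minimizers. This yields a spherical harmonic that vanishes outside $\Sigma$, which is impossible. Derivatives of a clamped function were used as test functions by Payne \cite{P}; see \cite{AL} for related eigenvalue comparisons on spheres. Extracting an eigenfunction from a finite-dimensional invariant space is familiar from control theory \cite{BLR}, and extension by zero is used in \cite[Section 2]{Y} to show that $\mu_D>0$ on half-spaces.

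Section \ref{S:sphere} deals with the problems on $\Sigma$, and Section \ref{S:cones} transfers them to the cone. This general scheme, the test functions in Lemma \ref{L:reduction} and the use of compactness are taken from \cite{CM}. No result of that paper is used.

\section{Two minimization problems on the cross section}
\label{S:sphere}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Sigma)$. The space $H^1_0(\Sigma)$ is the closure of $C^\infty_c(\Sigma)$ in $H^1(\S^{n-1})$, so its elements and their gradients are zero almost everywhere outside $\Sigma$. Let $(\f_j)\subset H^1_0(\Sigma)$ be an orthonormal basis of $L^2(\Sigma)$ with $-\Delta_\sigma\f_j=\lambda_j\f_j$ in $\Sigma$ and $0\le\lambda_j\to\infty$. With derivatives taken in the sense of distributions in $\Sigma$, set
$$
L=-\Delta_\sigma+\gamma,\qquad \mathcal D=\{\f\in H^1_0(\Sigma)~|~\Delta_\sigma\f\in L^2(\Sigma)\},\qquad
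E=\mathrm{span}\{\f_j~|~|\lambda_j+\gamma|=d\}.
$$
The space $E$ is nontrivial, finite-dimensional and invariant under $L$. For $\f\in\mathcal D$, Green's formula gives $\langle-\Delta_\sigma\f,\f_j\rangle=\lambda_j\langle\f,\f_j\rangle$. Hence, by Parseval's identity,
\begin{equation}
\label{eq:parseval}
\|L\f\|^2=\sum_j(\lambda_j+\gamma)^2\langle\f,\f_j\rangle^2\ge d^2\|\f\|^2,\quad\text{with equality if and only if }\f\in E.
\end{equation}
Let $m_N$ be the infimum of $\|L\f\|^2/\|\f\|^2$ over the nonzero $\f\in C^2(\overline\Sigma)$ that vanish on $\partial\Sigma$, and let $m_D$ be the infimum over the nonzero $\f\in C^2_c(\Sigma)$. Both classes lie in $\mathcal D$.

\begin{Proposition}
\label{P:navier}
If $\Sigma$ is of class $C^2$, then $m_N=d^2$.
\end{Proposition}

\proof
By (\ref{eq:parseval}) it is enough to approximate any $\f\in E$, in $H^2(\Sigma)$, by functions in $C^2(\overline\Sigma)$ that vanish on $\partial\Sigma$. This is standard. On a $C^2$ domain one has $\mathcal D\subset H^2(\Sigma)$, see \cite[Theorem 8.12]{GT}. A partition of unity and $C^2$ charts reduce the matter to a compactly supported function in $H^2\cap H^1_0$ of a half-space. Its odd extension is in $H^2$, and its radial mollifications are smooth, odd and converge in $H^2$.
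\QED

For the next result we let $X$ run over the rotation fields $x_i\partial_k-x_k\partial_i$, $1\le i<k\le n$. They are tangent to $\S^{n-1}$ and satisfy
\begin{equation}
\label{eq:X}
X\Delta_\sigma=\Delta_\sigma X,\qquad \sum_X|X\f|^2=|\nabla_{\!\sigma}\f|^2,\qquad \sum_XX^2=\Delta_\sigma.
\end{equation}

\begin{Proposition}
\label{P:dirichlet}
If $\overline\Sigma\ne\S^{n-1}$, then $m_D>d^2$.
\end{Proposition}

\proof
Suppose not. By (\ref{eq:parseval}) there are $\psi_h\in C^2_c(\Sigma)$ with $\|\psi_h\|=1$ and $\|L\psi_h\|\to d$. The norm of $H^2(\S^{n-1})$ is controlled by the $L^2$ norms of a function and of its Laplacian. So a subsequence converges to some $\psi$, weakly in $H^2(\S^{n-1})$ and strongly in $L^2$. Then $\psi$ and all the $X\psi$ belong to $H^1_0(\Sigma)$, while $\|\psi\|=1$ and $\|L\psi\|\le d$. By (\ref{eq:parseval}), $\psi$ is a nonzero element of
$$
V=\{\f\in E~|~X\f\in H^1_0(\Sigma)\text{ for every }X\}.
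$$

We claim that $L$ maps $V$ into itself. Let $\f=\sum c_j\f_j\in V$. Since $L\f\in E\subset H^1_0(\Sigma)$, we have $LX\f=XL\f\in L^2(\Sigma)$, so that $X\f\in\mathcal D$. Moreover, by (\ref{eq:X}),
$$
\sum_X\|LX\f\|^2=\|\nabla_{\!\sigma}L\f\|^2=\sum_j\lambda_j(\lambda_j+\gamma)^2c_j^2=d^2\|\nabla_{\!\sigma}\f\|^2=d^2\sum_X\|X\f\|^2.
$$
Thus each $X\f$ gives equality in (\ref{eq:parseval}), that is, $X\f\in E$. It follows that $XL\f=LX\f\in E\subset H^1_0(\Sigma)$, and the claim is proved.

Being symmetric on the finite-dimensional space $V\ne\{0\}$, the operator $L$ has an eigenfunction $\f\in V$, say $-\Delta_\sigma\f=\lambda\f$ in $\Sigma$. Because $\f$ and $X\f$ are in $H^1_0(\Sigma)$, applying $X$ to either of them commutes with extension by zero. Therefore $-\sum X^2\f=\lambda\f$ on the whole sphere. So $\f$ is a spherical harmonic, hence the restriction of a homogeneous polynomial. As it vanishes on the nonempty open set $\S^{n-1}\setminus\overline\Sigma$, it is zero, a contradiction.
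\QED

\section{Best constants on cones}
\label{S:cones}

As usual, a domain of class $C^2$ lies locally on one side of its boundary. For such a domain, $\Sigma\ne\S^{n-1}$ implies $\overline\Sigma\ne\S^{n-1}$.

\begin{Theorem}[Caldiroli--Musina]
\label{T:main}
For every $n\ge2$, every $\alpha\in\R$ and every domain $\Sigma\subseteq\S^{n-1}$ of class $C^2$,
$$
\mu_N(\C;\alpha)=\mathrm{dist}(-\gamma,\Lambda(\Sigma))^2.
$$
If $\Sigma$ is not the whole sphere, then $\mu_D(\C;\alpha)>\mathrm{dist}(-\gamma,\Lambda(\Sigma))^2$.
\end{Theorem}

\subsection{The radial factorization}

Put $D=r\partial_r$ and $\beta=(4-n-\alpha)/2$. Then
\begin{equation}
\label{eq:polar}
r^2\Delta=D(D+n-2)+\Delta_\sigma,\qquad |x|^{\alpha-4}dx=r^{-2\beta-1}dr\,d\sigma,\qquad \beta(\beta+n-2)=-\gamma.
\end{equation}
Let $\langle\cdot,\cdot\rangle_*$ and $\|\cdot\|_*$ refer to $L^2(\R_+;r^{-2\beta-1}dr)$. For $f\in C^1_c(\R_+)$, an integration by parts gives $\langle Df,f\rangle_*=\beta\|f\|_*^2$. The Cauchy--Schwarz inequality then yields Hardy's inequality in the form
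\begin{equation}
\label{eq:hardy}
\|(D-c)f\|_*\ge|\beta-c|\,\|f\|_*\qquad\text{for every }c\in\R.
\end{equation}

\begin{Lemma}
\label{L:reduction}
We have $\mu_N(\C;\alpha)=m_N$ and $\mu_D(\C;\alpha)=m_D$.
\end{Lemma}

\proof
Let $u$ belong to either class, and let $f_j(r)=\langle u(r\,\cdot),\f_j\rangle$, so that $f_j\in C^2_c(\R_+)$. Since $u(r\,\cdot)\in\mathcal D$, the $j$-th coefficient of $r^2\Delta u$ is $P_j(D)f_j$, where
$$
P_j(t)=t(t+n-2)-\lambda_j.
$$
As $\lambda_j\ge0$, we can write $P_j(t)=(t-a_j)(t-b_j)$ with $a_j,b_j$ real. Using (\ref{eq:hardy}) twice, we get
$$
\|P_j(D)f_j\|_*\ge|P_j(\beta)|\,\|f_j\|_*=|\lambda_j+\gamma|\,\|f_j\|_*.
$$
We square and sum over $j$. By Parseval's identity,
\begin{equation}
\label{eq:key}
\int_{\C}|x|^\alpha|\Delta u|^2dx\ge\int_0^\infty\|Lu(r\,\cdot)\|^2\,r^{-2\beta-1}dr.
\end{equation}
Applying the definition of $m_N$ or $m_D$ for each $r$, we obtain $Q(u)\ge m_N$ in the Navier case and $Q(u)\ge m_D$ in the Dirichlet case.

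Conversely, let $\f$ be admissible for $m_N$ or for $m_D$, and fix a nonzero $\eta\in C^\infty_c(\R)$. The function $u_\eps(r\sigma)=r^\beta\eta(s)\f(\sigma)$, with $s=\eps\log r$ and $\eps>0$, lies in the corresponding class on $\C$. By (\ref{eq:polar}),
$$
r^2\Delta u_\eps=r^\beta\left[-\eta\,L\f+\left(\eps(2-\alpha)\eta'+\eps^2\eta''\right)\f\right].
$$
Changing the variable from $r$ to $s$ in both integrals, we see that $Q(u_\eps)\to\|L\f\|^2/\|\f\|^2$ as $\eps\to0$.
\QED

\subsection{Proof of Theorem \ref{T:main}}

Lemma \ref{L:reduction} and Proposition \ref{P:navier} give $\mu_N(\C;\alpha)=m_N=d^2$. If $\Sigma\ne\S^{n-1}$, Lemma \ref{L:reduction} and Proposition \ref{P:dirichlet} give $\mu_D(\C;\alpha)=m_D>d^2$.
\QED

\subsection{Complements}

\begin{Remark}
\label{R:tie}
A sum of Dirichlet eigenfunctions for two different eigenvalues can have zero Cauchy data. On the arc $(0,\pi)$ an example is $3\sin\theta-\sin3\theta=4\sin^3\theta$. Unique continuation alone therefore cannot settle the midpoint case. One must use that no eigenvalue lies between the two, and our proof does so when it applies (\ref{eq:parseval}) to $X\f$.
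\end{Remark}

\begin{Remark}
The regularity of $\partial\Sigma$ was needed only for the bound $m_N\le d^2$. In particular, $\mu_D(\C;\alpha)>d^2$ for every domain $\Sigma$ that is not dense in the sphere.
\end{Remark}

\begin{Remark}
The same computation recovers the nonexistence of extremals \cite[Theorem 2.3]{CM}. Since $(D-\beta)f$ is orthogonal to $f$, inequality (\ref{eq:hardy}) sharpens to
$$
\|(D-c)f\|_*^2=(\beta-c)^2\|f\|_*^2+\|(D-\beta)f\|_*^2.
$$
Hence $\|P_j(D)f_j\|_*^2\ge P_j(\beta)^2\|f_j\|_*^2+\|(D-\beta)^2f_j\|_*^2$, and one may add $\int_{\C}|x|^{\alpha-4}|(D-\beta)^2u|^2dx$ to the right-hand side of (\ref{eq:key}). If a minimizing sequence for $\mu_N$ or $\mu_D$ converges to $u$ in $L^2(\C;|x|^{\alpha-4}dx)$, then $(D-\beta)^2u=0$ in the sense of distributions. Thus $u=r^\beta(g_0(\sigma)+g_1(\sigma)\log r)$, which has finite norm only if $u=0$.
\end{Remark}

\end{document}
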